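\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\mb}{\mathbf{m}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{A fitness-driven cross-diffusion system: short proofs of existence and exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Kondratyev, Monsaingeon and Vorotnikov on the fitness-driven dispersal of $N$ populations: global non-negative weak solutions exist, and below a critical entropy they approach the ideal free distribution exponentially fast.
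Existence is obtained from one regularization and one limit.
The convergence rests on a multicomponent Poincar\'e--Beckner inequality, which we deduce directly from the ordinary Poincar\'e inequality applied to a single truncated function.
The resulting decay rate is proportional to the gap between the critical and the initial entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

Animals that can sense the quality of their habitat leave crowded or poor places for better ones.
If they do so until no move brings any advantage, they reach what ecologists call an \emph{ideal free distribution} \cite{FL}.
A natural model of this behaviour lets one quantity, the \emph{fitness}, govern both reproduction and motion.
For $N$ species with densities $\ub=(u_i)$, sharing resources $\mb=(m_i(x))$ in a bounded region $\Omega\subset\R^d$, the model reads
\begin{equation}\label{eq:intro}
\p_t u_i=-\dive(u_i\nabla f_i)+u_if_i,\qquad \fb=\mb-A\ub,\qquad i=1,\dots,N.
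\end{equation}
The symmetric positive-definite matrix $A(x)$ describes consumption.
It couples the equations at the highest order, and the $i$-th equation degenerates where $u_i$ vanishes.

The single-species model goes back to \cite{MacCall,Cosner} and was analyzed in \cite{CW,KMV1}.
For general $N$, Kondratyev, Monsaingeon and Vorotnikov \cite{KMV2} recognized \eqref{eq:intro} as a gradient flow and proved two theorems: existence of weak solutions, and exponential convergence for subcritical data.
Their construction combines a higher-order elliptic term, a truncation and an artificial viscosity, which are removed one after another.
Related systems without reaction have been solved by time discretization together with further regularizations \cite{AIJM,LM}, and by minimizing movements; see the recent review \cite{DJ}.

The deeper half of \cite{KMV2} is the convergence theorem.
It depends on a functional inequality to which the separate article \cite{KMV3} is devoted.
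The proof there argues by contradiction, distinguishes three possible behaviours of a sequence of counterexamples, and excludes two of them with the coarea formula and the relative isoperimetric inequality.
It covers all exponents and non-symmetric matrices, but does not quantify the constant.
Scalar inequalities of the same kind are studied in \cite{KMV1,KV1,KV2}; we know of no other proof for several species.

Our purpose is to prove both theorems of \cite{KMV2}, including the inequality they need, from textbook tools.
The main point is the estimate
\begin{equation}\label{eq:introPB}
\Big(\int_\Omega\min\{u_i,1\}\Big)\int_\Omega f_i^2\le C\sum_{j=1}^N\int_\Omega u_j\big(|\nabla f_j|^2+f_j^2\big).
\end{equation}
We obtain it by applying the Poincar\'e inequality to
\[
v=\min\big\{\sigma,\ \max\{f_i,-f_1,\dots,-f_N\}\big\}
\]
with a small fixed $\sigma>0$.
Wherever $v<\sigma$, this function agrees up to sign with the fitness of a species whose density is at least $\sigma$.
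Its gradient is therefore controlled by the right-hand side of \eqref{eq:introPB}, in spite of the degeneracy.
Two ideas here come from \cite{KMV3}.
One is that $u_j$ and $f_j$ cannot both be small unless some fitness is definitely negative; Lemma~\ref{lem:alg} gives a quantitative version with a short proof.
The other is to merge super- and sublevel sets of different fitnesses.
The function $v$ does this merging once and for all, so that neither perimeters nor compactness are needed.

For existence we cut off the mobility $u_i$ from above and below, and use the entropy adapted to the cut-off.
This device is known from thin-film and Cahn--Hilliard equations \cite{BF,EG}.
It was applied to cross-diffusion in \cite{AIJM}, along with a mollifier, a viscosity and a time step.
We observe that for symmetric $A$ the cut-off alone is enough, because it makes the problem coercive in the unknown $\fb$.

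Section~\ref{sec:results} contains the assumptions and the two theorems.
In Section~\ref{sec:flow} we recall the gradient-flow structure and prove the a priori estimates.
Weak solutions are constructed in Section~\ref{sec:existence}.
Section~\ref{sec:long} proves \eqref{eq:introPB} and the exponential convergence.
The standard facts on evolution equations that we use are stated in the Appendix.

\section{Conventions and main results}\label{sec:results}

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain, and put $Q_T=(0,T)\times\Omega$.
Bold letters denote $\R^N$-valued quantities, $s_-=\max\{-s,0\}$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm.
The functions $\mb:\overline\Omega\to\R^N$ and $A=(a_{ij}):\overline\Omega\to\R^{N\times N}$ are Lipschitz, and $A(x)$ is symmetric with
\[
0<\lambda\le A(x)\le\Lambda .
\]
No sign is imposed on their entries.
We always write $\fb=\mb-A\ub$, and we consider the problem
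\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
\p_tu_i=-\dive(u_i\nabla f_i)+u_if_i & \text{in }(0,\infty)\times\Omega,\\
u_i\,\p_\nu f_i=0 & \text{on }(0,\infty)\times\p\Omega,\\
\ub(0)=\ub^0 & \text{in }\Omega .
\end{array}
\right.
\end{equation}
The ideal free distribution is $\ub^\infty=A^{-1}\mb$.
The entropy and its dissipation are
\begin{gather*}
\E(\ub)=\frac12\int_\Omega A(\ub-\ub^\infty)\cdot(\ub-\ub^\infty)=\frac12\int_\Omega A^{-1}\fb\cdot\fb,\\
\D(\ub)=\sum_{i=1}^N\int_\Omega u_i\big(|\nabla f_i|^2+f_i^2\big).
\end{gather*}

\begin{defi}
A \emph{non-negative weak solution} of \eqref{eq:system} is a function $\ub\ge0$ in $L^2_{loc}([0,\infty);H^1(\Omega)^N)$ that is weakly continuous from $[0,\infty)$ to $L^2(\Omega)^N$, has $\ub(0)=\ub^0$, and satisfies
\begin{equation}\label{eq:weak}
\frac d{dt}\int_\Omega\ub\cdot\wb=\sum_{i=1}^N\int_\Omega u_i(\nabla f_i\cdot\nabla w_i+f_iw_i)
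\end{equation}
in distributions on $(0,\infty)$ for each $\wb\in C^1(\overline\Omega)^N$.
\end{defi}

The following are Theorems 1 and 2 of \cite{KMV2}, with slightly more precise conclusions.

\begin{theo}[existence]\label{th:ex}
For every non-negative $\ub^0\in L^2(\Omega)^N$, problem \eqref{eq:system} has a non-negative weak solution $\ub\in L^\infty(0,\infty;L^2(\Omega)^N)$ such that
\begin{equation}\label{eq:EDI}
\E(\ub(t_1))+\int_{t_0}^{t_1}\D(\ub(t))\,dt\le\E(\ub(t_0))\qquad\text{for all }t_1\ge t_0,
\end{equation}
both for $t_0=0$ and for almost every $t_0>0$.
\end{theo}

\begin{theo}[exponential convergence]\label{th:conv}
Assume the structural condition \eqref{eq:hyp}.
Then all components of $\ub^\infty$ are positive, and the critical entropy $E^*$ defined in \eqref{eq:crit} is positive.
There is $c=c(A,\mb,\Omega)>0$ such that every solution as in Theorem~\ref{th:ex} with $\E(\ub^0)<E^*$ satisfies
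\begin{equation}\label{eq:decay}
\E(\ub(t))\le e^{-\gamma t}\E(\ub^0)\quad\text{for all }t\ge0,\qquad\text{where }\gamma=c\,\big(E^*-\E(\ub^0)\big).
\end{equation}
\end{theo}

The hypothesis \eqref{eq:hyp} and the threshold $E^*$ are exactly those of \cite{KMV2}.
We do not address the conjecture made there that the threshold can be removed.

\section{The gradient-flow structure and a priori estimates}\label{sec:flow}

In the unbalanced transport geometry of \cite{KMV1,CPSV,LMS}, the variation $-\dive(u\nabla g)+ug$ of a density $u$ has squared length $\int_\Omega u(|\nabla g|^2+g^2)$.
Since the first variation of $\E$ is $-\fb$, system \eqref{eq:system} is formally the gradient flow of $\E$, and $\D$ is the squared length of the gradient \cite{KMV2}.
We use this picture only to choose the approximation: we keep $\E$ and replace the weight $u$ by $\mu(u)$, where
\[
\mu(s)=\mu_\eps(s)=\min\big\{\max\{s,\eps\},1/\eps\big\},\qquad 0<\eps<1 .
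\]
Let $V=H^1(\Omega)^N$ and $W_T=L^2(0,T;V)\cap H^1(0,T;V^*)\subset C([0,T];L^2(\Omega)^N)$.
The regularized problem is to find $\ub\in W_T$ with $\ub(0)=\ub^0$ and
\begin{equation}\label{eq:reg}
\langle\ub',\wb\rangle=\sum_{i=1}^N\int_\Omega\mu(u_i)(\nabla f_i\cdot\nabla w_i+f_iw_i)\qquad\text{for all }\wb\in V\text{ and a.e. }t .
\end{equation}
Its dissipation is $\D_\eps(\ub)=\sum_i\int_\Omega\mu(u_i)(|\nabla f_i|^2+f_i^2)$.

The two estimates of \cite[Section 3]{KMV2} can be carried out rigorously on \eqref{eq:reg}, and the second one also controls the negative parts.
In this section and the next, $C$ depends only on $A,\mb,\Omega,\ub^0$.

\begin{lem}\label{lem:est}
If $\ub^0\ge0$, any solution of \eqref{eq:reg} satisfies, for $0\le t_0\le t_1\le T$ and $0\le t\le T$,
\begin{gather}
\E(\ub(t_1))+\int_{t_0}^{t_1}\D_\eps(\ub)=\E(\ub(t_0)),\label{eq:est1}\\
\frac1\eps\sum_{i=1}^N\|(u_i(t))_-\|^2+\int_0^t\|\nabla\ub\|^2\le C(1+t).\label{eq:est2}
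\end{gather}
\end{lem}

\begin{proof}
Taking $\wb=-\fb$ gives \eqref{eq:est1}.
In particular $\|\ub(t)\|\le C$ and $\int_0^T\D_\eps(\ub)\le C$.

Define $h\in C^2(\R)$ by $h''=1/\mu$ and $h(1)=h'(1)=0$.
Then
\begin{equation}\label{eq:h1}
h(s)\ge\frac{(s_-)^2}{2\eps}\quad(s\in\R),\qquad h(s)\le1+s^2\quad(s\ge0),
\end{equation}
because $h''=1/\eps$ for $s\le0$ and $0<h''\le\max\{1,1/s\}$ for $s>0$.
Moreover,
\begin{equation}\label{eq:h2}
\mu(s)|h'(s)|\le1+|s|+2|s|\sqrt{\mu(s)} .
\end{equation}
Indeed, for $s\le1$ the left-hand side is $\int_s^1\mu(s)/\mu(r)\,dr\le1-s$.
For $1\le r\le s$ we have $\mu(r)\ge\sqrt{\mu(r)}\ge\sqrt{\mu(s)r/s}$, so that $\sqrt{\mu(s)}\,h'(s)\le\int_1^s\sqrt{s/r}\,dr\le2s$ when $s\ge1$.

Since $h''$ is bounded, we may take $w_i=h'(u_i)$, for which $\mu(u_i)\nabla w_i=\nabla u_i$.
The chain rule (A3) gives
\[
\frac d{dt}\sum_i\int_\Omega h(u_i)=\sum_i\int_\Omega\big(\nabla f_i\cdot\nabla u_i+\mu(u_i)h'(u_i)f_i\big).
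\]
Insert $\nabla f_i=-\sum_ja_{ij}\nabla u_j+\nabla m_i-\sum_ju_j\nabla a_{ij}$ in the first term and use \eqref{eq:h2} in the second.
By Young's inequality, the right-hand side is at most
\[
-\frac\lambda2\|\nabla\ub\|^2+C(1+\|\ub\|^2)+\D_\eps(\ub).
\]
Integration in time and \eqref{eq:h1} yield \eqref{eq:est2}.
\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

\subsection{The regularized problem}

Fix $\eps$ and $T$.
Given $\vb\in L^2(Q_T)^N$, replace $\mu(u_i)$ by $\mu(v_i)$ in \eqref{eq:reg}.
As $\ub=\ub^\infty-A^{-1}\fb$, the resulting linear problem is
\[
\frac d{dt}\int_\Omega A^{-1}\fb\cdot\wb+\sum_i\int_\Omega\mu(v_i)(\nabla f_i\cdot\nabla w_i+f_iw_i)=0,\qquad\fb(0)=\mb-A\ub^0 .
\]
The sum is a bounded coercive bilinear form on $V$, with constants $1/\eps$ and $\eps$.
We apply Lions' theorem (A1) with $H=L^2(\Omega)^N$, equipped with the scalar product $\int_\Omega A^{-1}\fb\cdot\wb$.
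It gives a unique solution $\ub=S(\vb)$, bounded in $W_T$ independently of $\vb$.
By the Aubin--Lions lemma (A2), the range of $S$ is relatively compact in $L^2(Q_T)^N$.

The map $S$ is continuous on $L^2(Q_T)^N$.
Indeed, if $\vb^k\to\vb$, then $\mu(v_i^k)\varphi\to\mu(v_i)\varphi$ in $L^2(Q_T)$ for each $\varphi\in L^2(Q_T)$.
Every weak limit point of $S(\vb^k)$ in $W_T$ therefore solves the linear problem for $\vb$, and so equals $S(\vb)$.
Schauder's theorem now provides a fixed point of $S$, which is a solution of \eqref{eq:reg}.

\subsection{The limit \texorpdfstring{$\eps\to0$}{epsilon to 0}}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $\ub^\eps$ solve \eqref{eq:reg} on $[0,1/\eps]$, and put $\mu_i^\eps=\mu_\eps(u_i^\eps)$.
By Lemma~\ref{lem:est}, $\|\ub^\eps(t)\|\le C$, and $\ub^\eps$ is bounded in $L^2(0,T;V)$ for each fixed $T$.
Since $\mu_\eps(s)\le1+|s|$, the Cauchy--Schwarz inequality gives
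\[
|\langle(\ub^\eps)',\wb\rangle|\le C\,\D_\eps(\ub^\eps)^{1/2}\,\|\wb\|_{C^1(\overline\Omega)} .
\]
Thus $(\ub^\eps)'$ is bounded in $L^2(0,T;(C^1(\overline\Omega)^N)^*)$.
By (A2), the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $\eps\to0$ along which
\begin{gather*}
\ub^\eps\to\ub\quad\text{strongly in }L^2(Q_T)^N\text{ and weakly in }L^2(0,T;V)\text{ for all }T,\\
\ub^\eps(t)\to\ub(t)\quad\text{in }L^2(\Omega)^N,\text{ weakly for every }t\text{ and strongly for a.e. }t .
\end{gather*}
The limit is bounded and weakly continuous in $L^2(\Omega)^N$, and $\ub(0)=\ub^0$.
It is non-negative by \eqref{eq:est2}.
Consequently
\[
|\mu_i^\eps-u_i|\le|u_i^\eps-u_i|+|\mu_\eps(u_i)-u_i|\to0\quad\text{in }L^2(Q_T),
\]
and then also $\sqrt{\mu_i^\eps}\to\sqrt{u_i}$ in $L^2(Q_T)$.

The vectors $g_i^\eps=(\nabla f_i^\eps,f_i^\eps)$ converge weakly in $L^2(Q_T)$ to $g_i=(\nabla f_i,f_i)$.
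Hence $\mu_i^\eps g_i^\eps\rightharpoonup u_ig_i$ in $L^1(Q_T)$, and \eqref{eq:reg} becomes \eqref{eq:weak} in the limit.
Likewise $\sqrt{\mu_i^\eps}\,g_i^\eps\rightharpoonup\sqrt{u_i}\,g_i$ in $L^1(Q_T)$, and this convergence holds weakly in $L^2(Q_T)$ because \eqref{eq:est1} bounds the sequence there.
Both terms on the left of \eqref{eq:est1} are thus lower semicontinuous along the sequence.
The right-hand side converges for $t_0=0$ and for a.e.\ $t_0$, which proves \eqref{eq:EDI}.
\end{proof}

\section{Long-time convergence}\label{sec:long}

From now on, constants depend only on $A,\mb,\Omega$.
For index sets $J,K\subset\{1,\dots,N\}$, let $A_{JK}$ and $\mb_J$ denote the corresponding blocks of $A$ and $\mb$.
The structural condition of \cite{KMV2} is that, for some $\kappa>0$,
\begin{equation}\label{eq:hyp}
\Delta_{J,k}(x):=\det\begin{pmatrix}A_{JJ}&\mb_J\\ A_{\{k\}J}&m_k\end{pmatrix}(x)\ge\kappa\qquad\text{for all }J,\ k\notin J,\ x\in\Omega,
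\end{equation}
where $\Delta_{\emptyset,k}=m_k$.

For $I\subset\{1,\dots,N\}$ with complement $J$, let $\ub^I(x)$ be the solution of the linear system
\[
u_i=0\quad(i\in I),\qquad f_j=0\quad(j\in J),
\]
and let $\fb^I=\mb-A\ub^I$.
Thus $\ub^\emptyset=\ub^\infty$, and the other $\ub^I$ are the \emph{partial extinction states}.
Cramer's rule and the Schur complement formula give
\[
u_j^I=\frac{\Delta_{J\setminus\{j\},j}}{\det A_{JJ}}\quad(j\in J),\qquad f_i^I=\frac{\Delta_{J,i}}{\det A_{JJ}}\quad(i\in I).
\]
Since $\lambda^{|J|}\le\det A_{JJ}\le\Lambda^{|J|}$, there is $c_0>0$ such that for all $I$, $k$ and $x$
\begin{equation}\label{eq:vertices}
u_k^I\ge0,\qquad f_k^I\ge0,\qquad c_0\le u_k^I+f_k^I\le C .
\end{equation}
In particular $u_k^\infty\ge c_0$ for every $k$.
Also $\fb^I\neq0$ for $I\ne\emptyset$, so the \emph{critical entropy}
\begin{equation}\label{eq:crit}
E^*=\min_{I\neq\emptyset}\E(\ub^I)
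\end{equation}
is positive.

We need one lemma of linear algebra.
Compare \cite[Section 3]{KMV3}, where the polytope $\{\ub\ge0,\ \fb\ge0\}$ is shown to be a combinatorial cube.
The proof of \eqref{eq:alg1} below is the optimality test of the simplex method.

\begin{lem}\label{lem:alg}
For $x\in\Omega$ and $\ub\in[0,\infty)^N$, put $n=\max_j(f_j)_-$ and $P=\sum_ju_jf_j^2$.
Then
\begin{gather}
u_k+f_k\ge c_0-C_0\,n\qquad(k=1,\dots,N),\label{eq:alg1}\\
n^3\le CP,\qquad|\fb|^2\le C(1+P),\label{eq:alg2}
\end{gather}
with positive constants independent of $x$ and $\ub$.
\end{lem}

\begin{proof}
Fix $x$.
Any set $I$ defines affine coordinates on $\R^N$, namely $z_j=u_j$ for $j\in I$ and $z_j=f_j$ for $j\notin I$.
Their origin is $\ub^I$.
Let $I_j$ be the set that differs from $I$ exactly in the index $j$.
The point $\ub^{I_j}$ lies on the $j$-th axis, and its coordinate $b_j$ there is at least $c_0$ by \eqref{eq:vertices}.
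Hence every affine function $\ell$ satisfies
\begin{equation}\label{eq:affine}
\ell(\ub)=\ell(\ub^I)+\sum_{j=1}^N\frac{z_j}{b_j}\big(\ell(\ub^{I_j})-\ell(\ub^I)\big).
\end{equation}

First take $\ell=u_k+f_k$, and choose $I$ to minimize $\ell(\ub^I)$.
Then $\ell(\ub^I)\ge c_0$, the differences in \eqref{eq:affine} lie in $[0,C]$, and $z_j\ge-n$.
This proves \eqref{eq:alg1}.

Next take $\ell=f_k$ and $I=\{j:u_j\le|f_j|\}$.
Then $|z_j|=\min\{u_j,|f_j|\}\le P^{1/3}$, so $|f_k-f_k^I|\le CP^{1/3}$.
As $0\le f_k^I\le C$, this proves \eqref{eq:alg2}.
\end{proof}

\begin{theo}[Poincar\'e--Beckner inequality]\label{th:PB}
Assume \eqref{eq:hyp}.
For every non-negative $\ub\in H^1(\Omega)^N$ and every $i$,
\[
\Big(\int_\Omega\min\{u_i,1\}\Big)\int_\Omega f_i^2\le C\,\D(\ub).
\]
\end{theo}

\begin{proof}
Let $q=\sum_ju_j(|\nabla f_j|^2+f_j^2)\ge P$ be the integrand of $\D(\ub)$.
Set
\[
\sigma=\frac{c_0}{C_0+2},\qquad v=\min\big\{\sigma,\max\{|f_i|,n\}\big\}\in H^1(\Omega),\qquad w=\min\{u_i,1\}.
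\]
We claim that almost everywhere
\begin{equation}\label{eq:pointwise}
|\nabla v|^2+wv^2\le Cq,\qquad f_i^2\le C(v^2+q).
\end{equation}
Recall that two $H^1$ functions have the same gradient a.e.\ on the set where they coincide.

\emph{Where $v<\sigma$}, we have $|f_i|\le v$, which gives the second inequality.
Also $n<\sigma$, and $v=|f_j|$ for some $j$ depending on the point.
For this $j$, \eqref{eq:alg1} gives $u_j\ge c_0-(C_0+1)\sigma=\sigma$.
Hence
\[
\sigma\big(|\nabla v|^2+v^2\big)\le u_j\big(|\nabla f_j|^2+f_j^2\big)\le q .
\]

\emph{Where $v=\sigma$}, we have $\nabla v=0$, and \eqref{eq:alg2} gives $f_i^2\le C(1+P)\le C(v^2+q)$.
If $|f_i|\ge\sigma$, then $wv^2\le u_if_i^2\le q$.
Otherwise $n\ge\sigma$, and $wv^2\le n^3/\sigma\le Cq$ by \eqref{eq:alg2}.
This proves \eqref{eq:pointwise}.

Let $\bar v$ be the mean of $v$, and let $\rho=\int_\Omega w\le|\Omega|$.
The Poincar\'e inequality and \eqref{eq:pointwise} give $\|v-\bar v\|^2\le C\D(\ub)$.
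Therefore
\[
\rho\,\bar v^2=\int_\Omega w\,\bar v^2\le2\int_\Omega wv^2+2\|v-\bar v\|^2\le C\D(\ub).
\]
It follows that $\rho\|v\|^2=\rho\|v-\bar v\|^2+|\Omega|\rho\,\bar v^2\le C\D(\ub)$.
The second inequality in \eqref{eq:pointwise} now gives $\rho\|f_i\|^2\le C\D(\ub)$.
\end{proof}

It remains to see that a subcritical entropy keeps every species present.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
The positivity of $\ub^\infty$ and $E^*$ was shown above.
At each $x$, the entropy density $e(\ub)=\frac12A(\ub-\ub^\infty)\cdot(\ub-\ub^\infty)$ is non-negative and convex, with gradient $-\fb$.
For $I=\{i\}$ and $\ub\ge0$ we thus have
\[
e(\ub^I)-e(\ub)\le\fb^I\cdot(\ub-\ub^I)=f_i^Iu_i\le Cu_i,\qquad e(\ub^I)-e(\ub)\le e(\ub^I)\le C .
\]
Integrating the smaller of the two bounds, we get
\[
E^*-\E(\ub)\le C\int_\Omega\min\{u_i,1\}\qquad(i=1,\dots,N).
\]
Since $2\lambda\,\E(\ub)\le\sum_i\|f_i\|^2$, Theorem~\ref{th:PB} yields $c>0$ such that
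\begin{equation}\label{eq:EEP}
\D(\ub)\ge c\,\big(E^*-\E(\ub)\big)\,\E(\ub)\qquad\text{for all non-negative }\ub\in H^1(\Omega)^N .
\end{equation}

Now let $\ub$ be the solution, and write $E(t)=\E(\ub(t))$.
Let $\mathcal T$ be the set of times $t_0$ for which \eqref{eq:EDI} holds; it contains $0$ and has full measure.
Taking $t_0=0$ shows that $E(t)\le E(0)$.
Hence \eqref{eq:EEP} gives $\D(\ub(t))\ge\gamma E(t)$ for a.e.\ $t$, with $\gamma$ as in \eqref{eq:decay}.
If $s\in\mathcal T$ and $t>s$, then $E(r)\ge E(t)$ for a.e.\ $r\in(s,t)$, again by \eqref{eq:EDI}.
So
\[
\big(1+\gamma(t-s)\big)E(t)\le E(t)+\int_s^t\D(\ub)\le E(s).
\]
Iterate this inequality along a partition of $[0,t]$ whose interior points lie in $\mathcal T$.
Letting the mesh tend to zero gives $e^{\gamma t}E(t)\le E(0)$.
\end{proof}

\begin{rmk}
Theorem~\ref{th:PB} also contains the inequality that \cite[Theorem 3]{KMV2} quotes from \cite{KMV3}.
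That result asserts $\|\fb\|^2\le C_{\mathbf U}\D(\ub)$ on any set $\mathbf U$ of non-negative $H^1$ functions in which no sequence tends to a partial extinction state in $L^r$, for some $1\le r<2$.
Suppose instead that $\D(\ub^k)/\|\fb^k\|^2\to0$ for some $\ub^k\in\mathbf U$.
By \eqref{eq:alg2}, $\D(\ub^k)\to0$ and $\ub^k$ is bounded in $L^2$.
Pass to a subsequence along which each $\int_\Omega\min\{u_i^k,1\}$ converges, and let $I$ be the set of indices with limit zero.
Theorem~\ref{th:PB} shows that $I\neq\emptyset$ and that $\|f_j^k\|\to0$ for $j\notin I$.
Then $\ub^k\to\ub^I$ in measure, hence in $L^r$, a contradiction.
\end{rmk}

\section*{Appendix}

We state the standard facts used in Sections~\ref{sec:flow} and~\ref{sec:existence}.

\medskip\noindent
\textbf{(A1) Lions' theorem} \cite[Chapter 3]{LiMa}.
Let $V\subset H\subset V^*$ be a triple of separable Hilbert spaces with dense continuous embeddings.
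Let $a(t;\cdot,\cdot)$ be bilinear forms on $V$, measurable in $t\in(0,T)$, with $|a(t;g,w)|\le M\|g\|_V\|w\|_V$ and $a(t;g,g)\ge\alpha\|g\|_V^2$, where $\alpha>0$.
For each $g^0\in H$ there is a unique $g\in L^2(0,T;V)\cap H^1(0,T;V^*)\subset C([0,T];H)$ such that
\[
\frac d{dt}(g,w)_H+a(t;g,w)=0\quad\text{for all }w\in V,\qquad g(0)=g^0 .
\]
It satisfies $\frac12\frac d{dt}\|g\|_H^2+a(t;g,g)=0$, and its norm in $L^2(0,T;V)\cap H^1(0,T;V^*)$ is at most $C(M,\alpha,T)\|g^0\|_H$.

\medskip\noindent
\textbf{(A2) Aubin--Lions lemma} \cite[Corollary 4]{Simon}.
Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact and the second continuous.
A bounded subset of $L^2(0,T;X)$ whose time derivatives are bounded in $L^2(0,T;Z)$ is relatively compact in $L^2(0,T;Y)$.

\medskip\noindent
\textbf{(A3) Chain rule.}
Let $h\in C^2(\R)$ have bounded second derivative, and let $u\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$.
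Then
\[
\int_\Omega h(u(t))-\int_\Omega h(u(0))=\int_0^t\langle u',h'(u)\rangle\qquad(0\le t\le T).
\]
This is clear on the dense subspace $C^1([0,T];H^1(\Omega))$.
It extends by continuity, since the space embeds in $C([0,T];L^2(\Omega))$ and $u\mapsto h'(u)$ is continuous on $L^2(0,T;H^1(\Omega))$.

\end{document}
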